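\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}

\title{Interlacing and Positivity for Stieltjes Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two conjectures of Monegato on the Stieltjes polynomials of the Legendre weight.
The zeros of consecutive Stieltjes polynomials interlace, and the interpolatory quadrature
rule based on these zeros has positive weights. Both statements hold in every degree for a
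convex cone of weights $\sqrt{1-x^2}\,H(x^2)$, where $H$ is a Hausdorff moment generating
function. The cone contains the ultraspherical weights with $0<\lambda\leq1$ and
Chenevier's weight $(\arcsin x)/x$. A positive-kernel formula and reciprocal duality
control the functions of the second kind and their quotients. As a result, two consecutive
Stieltjes polynomials are para-orthogonal combinations of one polynomial whose nonconstant
coefficients are all nonpositive. We also determine the signs in the orthogonal expansion
of a Stieltjes polynomial, and show that every weight in the cone has positive
Gauss--Kronrod rules of all orders.
\end{abstract}

\section{Introduction}

Let $W$ be a weight on $(-1,1)$ with monic orthogonal polynomials $P_n$. The Stieltjes
polynomial $E_{n+1}$ is the monic polynomial of degree $n+1$ determined by
\begin{equation}\label{eq:def}
 \int_{-1}^1 x^kE_{n+1}(x)P_n(x)W(x)\dd x=0,\qquad 0\leq k\leq n.
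\end{equation}
Stieltjes introduced it for the Legendre weight $W=1$ in 1894
\cite[Section 5.2]{VanAssche}. Its zeros are the nodes that Kronrod's rule adds to the
$n$-point Gauss rule \cite{Notaris}. Since $P_nW$ changes sign and depends on $n$, the
usual theorems on zeros of orthogonal polynomials do not apply.

Szeg\H{o} \cite{Szego} proved Stieltjes' conjecture that the zeros of $E_{n+1}$ are real
and interlace with those of $P_n$. His proof covers the ultraspherical weights
$(1-x^2)^{\lambda-1/2}$ with $0<\lambda\leq2$. In 1982 Monegato \cite{Monegato82}
conjectured two further properties for the Legendre weight: the zeros of $E_{n+1}$
interlace with those of $E_n$, and they are the nodes of a positive interpolatory
quadrature rule.

We prove both conjectures for a larger class. Let $\cW$ consist of the weights
\begin{equation}\label{eq:class}
 W(x)=\sqrt{1-x^2}\int_{[0,1]}\frac{\dd\omega(\tau)}{1-\tau x^2},
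\end{equation}
where $\omega$ is a finite positive measure with $\omega([0,1))>0$. This is a convex
cone. The identities
\begin{align*}
 (1-x^2)^{\lambda-1}&=\frac{\sin\pi\lambda}{\pi}\int_0^1
   \frac{\tau^{-\lambda}(1-\tau)^{\lambda-1}}{1-\tau x^2}\dd\tau\qquad(0<\lambda<1),\\
 \frac{\arcsin x}{x\sqrt{1-x^2}}&=\int_0^1\frac{\dd v}{1-(1-v^2)x^2},
\end{align*}
and the choice $\omega=\delta_0$ show that $\cW$ contains the ultraspherical weights with
$0<\lambda\leq1$ and the weight $(\arcsin x)/x$. The Legendre weight is the case
$\lambda=1/2$.

\begin{theorem}[Consecutive interlacing]\label{thm:interlacing}
Let $W\in\cW$ and $n\geq1$. The zeros of $E_{n+1}$ are simple and lie in $(-1,1)$.
Exactly one zero of $E_n$ lies strictly between any two adjacent zeros of $E_{n+1}$.
\end{theorem}

\begin{theorem}[Positive quadrature at the Stieltjes zeros]\label{thm:quadrature}
Let $W\in\cW$ and $n\geq1$, and let $\xi_0,\dots,\xi_n$ be the zeros of $E_{n+1}$. The
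numbers $\beta_j$ defined by
\[
 \int_{-1}^1p(x)W(x)\dd x=\sum_{j=0}^n\beta_j\,p(\xi_j)\qquad(\deg p\leq n)
\]
are all strictly positive.
\end{theorem}

In particular, these rules converge for every continuous integrand. Our estimates also
extend the classical theorems to the whole cone.

\begin{theorem}[Gauss--Kronrod rules]\label{thm:kronrod}
Let $W\in\cW$ and $n\geq1$. The zeros of $E_{n+1}$ and $P_n$ strictly interlace, and the
interpolatory rule for $W$ on the $2n+1$ zeros of $P_nE_{n+1}$ has strictly positive
weights.
\end{theorem}

For ultraspherical weights, Theorem~\ref{thm:kronrod} is due to Szeg\H{o} \cite{Szego}
and Monegato \cite{Monegato78}. When $\omega$ is a point mass, it is due to Gautschi and
Rivlin \cite{GautschiRivlin}. It does not follow from these cases by superposition,
because $E_{n+1}$ depends nonlinearly on $W$.

The earlier results on Monegato's conjectures that we know of are of two kinds. Some are
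asymptotic. Ehrich \cite{Ehrich} treats $0\leq\lambda\leq1$ on compact subintervals of
$(-1,1)$, and Peherstorfer \cite{Peherstorfer} treats large $n$ under a smoothness
hypothesis that excludes the Legendre weight. Others concern measures whose recurrence
coefficients are eventually constant, for which $E_{n+1}$ is explicit
\cite{GautschiNotaris}. The surveys \cite{Monegato82,Notaris} give further history.
Theorems~\ref{thm:interlacing} and~\ref{thm:quadrature} apply to all degrees and all
zeros. This includes the zeros near $\pm1$, where adjacent zeros of $E_n$ and $E_{n+1}$
are much closer together than the error terms of the bulk asymptotics can resolve.

Our method adapts Xu's proof of Chenevier's positivity conjecture \cite{Xu}. Xu starts
from a positive kernel, obtains a series with coefficients of one sign, carries that sign
through the Schur and Szeg\H{o} recursions, and concludes with a para-orthogonal formula.
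He also identifies the series by means of Stieltjes reciprocal duality. We apply this
scheme to the functions of the second kind, with the three-term recurrence in place of the
Schur algorithm. The para-orthogonal step is run backwards: from $E_n$ and $E_{n+1}$ we
construct a polynomial on the unit circle, and its coefficient signs show that it has no
zero in the closed disk.

Several ingredients are classical. The duality is taken from \cite{SSV}, and the
para-orthogonal transformation is that of Delsarte and Genin \cite{DelsarteGenin}. The
signs of the Chebyshev coefficients of a single ultraspherical Stieltjes polynomial were
found by Szeg\H{o}, using a theorem of Kaluza \cite{Kaluza}. What is needed here is a
comparison between different degrees. It comes from Proposition~\ref{prop:quotient},
which represents all quotients by a given function of the second kind through one measure.

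Section~\ref{sec:signs} establishes the kernel formulas and the coefficient inequalities.
Section~\ref{sec:interlacing} proves Theorem~\ref{thm:interlacing}, and
Section~\ref{sec:quadrature} proves Theorems~\ref{thm:quadrature} and~\ref{thm:kronrod}.
A polynomial $\sum_{k=0}^da_ku^k$ is called palindromic if $a_k=a_{d-k}$ for all $k$.
Integrals in the variable $s$ are taken over $[0,1]$.

\section{Functions of the second kind and coefficient signs}\label{sec:signs}

Fix $W\in\cW$. We dilate the interval to $[-2,2]$ and let $\mu$ be the probability measure
proportional to $W(t/2)\dd t$. From now on, $P_n$ and $E_{n+1}$ are the monic polynomials
belonging to $\mu$. Since $\mu$ is even,
\[
 P_{n+1}=zP_n-\kappa_nP_{n-1}\quad(n\geq1),\qquad
 h_n:=\int P_n^2\dd\mu=\kappa_1\cdots\kappa_n .
\]
For a polynomial $p$, put $\widehat p(z)=\int\frac{p(z)-p(t)}{z-t}\dd\mu(t)$. The
functions of the second kind are
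\begin{equation}\label{eq:q}
 q_n(z)=\frac1{h_n}\int\frac{P_n(t)}{z-t}\dd\mu(t)
 =\frac{P_n(z)q_0(z)-\widehat P_n(z)}{h_n}=z^{-n-1}\bigl(1+O(z^{-2})\bigr).
\end{equation}
They satisfy $zq_n=\kappa_{n+1}q_{n+1}+q_{n-1}$ for $n\geq1$. For every polynomial $p$,
\begin{equation}\label{eq:negative-part}
 p(z)q_n(z)=\text{a polynomial}+\frac1{h_n}\int\frac{p(t)P_n(t)}{z-t}\dd\mu(t).
\end{equation}
Hence \eqref{eq:def} is equivalent to $E_{n+1}q_n=1+O(z^{-n-2})$, that is, to
\begin{equation}\label{eq:polypart}
 E_{n+1}(z)=\frac1{q_n(z)}+O(z^{-1})\qquad(z\to\infty).
\end{equation}

For fixed $n\geq1$ we also use the associated polynomials
\[
 A_r=\frac{\widehat P_nP_r-P_n\widehat P_r}{h_r}\quad(0\leq r\leq n),\qquad A_{-1}=P_n.
\]
The three-term recurrence gives
\begin{equation}\label{eq:A-recurrence}
 A_n=0,\qquad A_{n-1}=1,\qquad A_{r-1}=zA_r-\kappa_{r+1}A_{r+1}\quad(0\leq r<n).
\end{equation}
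Thus, for $r<n$, the polynomial $A_r$ is monic of degree $n-1-r$ and has the parity of
its degree.

Substitute $z=\zeta+\zeta^{-1}$ with $|\zeta|<1$, put $u=\zeta^2$, and define
\begin{equation}\label{eq:disk}
 \begin{aligned}
 \Pi_n(u)&=\zeta^nP_n(z)=\sum_{k=0}^np_{n,k}u^k,&\qquad \cA_r(u)&=\zeta^{n-1-r}A_r(z),\\
 \cE_{n+1}(u)&=\zeta^{n+1}E_{n+1}(z),& F_n(u)&=\zeta^{-n-1}q_n(z).
 \end{aligned}
\end{equation}
Then $\Pi_n$, $\cA_r$ and $\cE_{n+1}$ are palindromic polynomials of degrees $n$, $n-1-r$
and $n+1$. All four functions equal one at $u=0$. The zeros of $\Pi_n$ are $n$ distinct
points of the unit circle, none of which is $1$. In particular, $\Pi_n>0$ on $[0,1]$.
By \eqref{eq:q}, $P_nq_r=A_r+(h_n/h_r)P_rq_n$, which becomes
\begin{equation}\label{eq:casorati}
 \Pi_nF_r=\cA_r+\frac{h_n}{h_r}\,u^{n-r}\Pi_rF_n\qquad(0\leq r<n).
\end{equation}

\begin{proposition}[The positive kernel]\label{prop:kernel}
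There is a probability measure $\rho\neq\delta_1$ on $[0,1]$ such that
\begin{equation}\label{eq:kernel}
 F_n(u)=\frac1{h_n}\int\frac{\Pi_n(s)}{1-su}\dd\rho(s)\qquad(n\geq0).
\end{equation}
\end{proposition}

\begin{proof}
For $0\leq s\leq1$, Stieltjes inversion shows that $\zeta/(1-s\zeta^2)$ is the Cauchy
transform of the probability density
\[
 \frac{1+s}{2\pi}\,\frac{\sqrt{4-t^2}}{(1+s)^2-st^2},\qquad -2<t<2.
\]
With $t=2x$ and $\tau=4s/(1+s)^2$, this is a multiple of $\sqrt{1-x^2}/(1-\tau x^2)$.
By \eqref{eq:class}, $\mu$ is a mixture of these densities with respect to a probability
measure $\rho\neq\delta_1$. This proves \eqref{eq:kernel} for $n=0$.

For $n\geq1$, compare the coefficients of $u^{n+k}$ in \eqref{eq:casorati} with $r=0$.
Since $\deg\cA_0=n-1$ and $\Pi_n$ is palindromic, the coefficient of $u^k$ in $h_nF_n$ is
\[
 \sum_{j=0}^np_{n,j}\int s^{n+k-j}\dd\rho(s)=\int s^k\,\Pi_n(s)\dd\rho(s).\qedhere
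\]
\end{proof}

Recall that a Stieltjes function on $(0,\infty)$ is one of the form
$a/x+b+\int_{(0,\infty)}(x+t)^{-1}\dd\sigma(t)$, with $a,b\geq0$ and $\sigma$ a positive
measure for which the integral converges. If $f\not\equiv0$ is a Stieltjes function, then
so is $1/(xf(x))$ \cite[Theorems 6.2 and 7.3]{SSV}.

\begin{proposition}[Reciprocal duality]\label{prop:duality}
For every $n\geq0$ there is a probability measure $\nu_n$ on $[0,1]$ such that
\begin{equation}\label{eq:G}
 G_n(u):=\frac1{(1-u)F_n(u)}=\int\frac{\dd\nu_n(s)}{1-su},\qquad u\in\C\setminus[1,\infty).
\end{equation}
The Taylor coefficients $b_{n,k}=\int s^k\dd\nu_n(s)$ of $G_n$ are strictly positive.
They are nonincreasing in $k$, and the ratios $b_{n,k}/b_{n,k-1}$ are nondecreasing in $k$.
\end{proposition}

\begin{proof}
By \eqref{eq:kernel} and the positivity of $\Pi_n$, the function $x\mapsto F_n(1-x)$ is
Stieltjes. Hence $x\mapsto G_n(1-x)$ is Stieltjes as well. The substitution $s=1/(1+t)$
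gives \eqref{eq:G}, with $a$ and $b$ becoming atoms at $s=1$ and $s=0$. The total mass is
$G_n(0)=1$.

If $\nu_n=\delta_0$, then $F_n=1/(1-u)$, and \eqref{eq:kernel} forces $\rho=\delta_1$.
This is excluded, so every $b_{n,k}$ is positive. The sequence is nonincreasing because
$s\leq1$, and the assertion about ratios is the Cauchy--Schwarz inequality.
\end{proof}

Equivalently,
\begin{equation}\label{eq:reciprocal}
 \frac1{F_n(u)}=1-u\int\frac{1-s}{1-su}\dd\nu_n(s).
\end{equation}
The same measure represents every quotient $F_r/F_n$.

\begin{proposition}[The quotient formula]\label{prop:quotient}
For $0\leq r<n$,
\begin{equation}\label{eq:quotient}
 \frac{F_r(u)}{F_n(u)}=1-u\int\frac{(1-s)\varphi_r(s)}{1-su}\dd\nu_n(s),
 \qquad \varphi_r(s)=\frac{s^{r+1}\cA_r(s)}{\Pi_n(s)}.
\end{equation}
\end{proposition}

\begin{proof}
Denote the right side by $Y(u)$. By \eqref{eq:reciprocal},
\[
 \Pi_nY-\frac{\cA_r}{F_n}
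 =\Pi_n-\cA_r-u\int(1-s)\,\frac{\varphi_r(s)\Pi_n(u)-\cA_r(u)}{1-su}\dd\nu_n(s).
\]
For $s>0$, the palindromic property gives $\varphi_r(s)=\cA_r(1/s)/\Pi_n(1/s)$. The
fraction in the integrand is then a polynomial in $u$ of degree at most $n-1$. The same is
true for $s=0$, since $\varphi_r(0)=0$. Thus $\Pi_nY-\cA_r/F_n$ is a polynomial of degree
at most $n$. By \eqref{eq:casorati}, so is $\Pi_nF_r/F_n-\cA_r/F_n$.

It follows that $\Pi_n(F_r/F_n-Y)$ is a polynomial of degree at most $n$. Both $Y$ and
$F_r/F_n=(1-u)F_rG_n$ are holomorphic on $\C\setminus[1,\infty)$ and equal one at the
origin. The polynomial therefore vanishes at the origin and at the $n$ zeros of $\Pi_n$,
so it is zero.
\end{proof}

Since $\cA_{n-1}=1$, the case $r=n-1$ reads
\begin{equation}\label{eq:D}
 D_n(u):=1-\frac{F_{n-1}(u)}{F_n(u)}
 =u\int\frac{s^n}{\Pi_n(s)}\,\frac{1-s}{1-su}\dd\nu_n(s).
\end{equation}
In particular, $D_n$ has nonnegative Taylor coefficients. We now carry this sign through
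the recurrence.

\begin{theorem}[Coefficient signs]\label{thm:signs}
For every $n\geq1$ one has $\kappa_n\geq1$ and
\begin{equation}\label{eq:comparison}
 p_{n,k}\geq b_{n-1,k}\geq b_{n,k}>0\qquad(0\leq k\leq n).
\end{equation}
Moreover, all coefficients of $\cA_r$ are nonnegative for $0\leq r<n$.
\end{theorem}

\begin{proof}
Setting $u=0$ in \eqref{eq:kernel} gives $\kappa_1=h_1=\int(1+s)\dd\rho(s)\geq1$. For
$n\geq1$, the recurrence for $q_n$ is $(1+u)F_n=\kappa_{n+1}uF_{n+1}+F_{n-1}$. Hence
\begin{equation}\label{eq:kappa}
 D_n(u)=(\kappa_{n+1}-1)u+O(u^2),
\end{equation}
and $\kappa_{n+1}\geq1$. The definitions of $G_n$ and $D_n$ give
\begin{equation}\label{eq:G-difference}
 G_{n-1}-G_n=D_nG_{n-1},
\end{equation}
so $b_{n-1,k}\geq b_{n,k}$ for every $k$.

We prove the first inequality in \eqref{eq:comparison} by induction. Assume that
$p_{n-1,k}\geq b_{n-1,k}$ for $0\leq k\leq n-1$, which is clear for $n=1$. Dividing
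\eqref{eq:casorati} with $r=n-1$ by $F_{n-1}$, we obtain
\[
 \Pi_n=(1-u)G_{n-1}+u\,\Pi_{n-1}\,\frac{\kappa_n}{1-D_n}.
\]
The last factor has nonnegative coefficients and constant term at least one. Therefore
\[
 p_{n,k}\geq b_{n-1,k}-b_{n-1,k-1}+p_{n-1,k-1}\geq b_{n-1,k}\qquad(1\leq k\leq n).
\]
For $k=0$ both sides equal one. Since $b_{n-1,k}\geq b_{n,k}$, the induction continues.

Finally, \eqref{eq:casorati} shows that $\cA_r$ is the truncation of $\Pi_nF_r$ at degree
$n-1-r$. Both factors have nonnegative coefficients.
\end{proof}

\section{Para-orthogonal polynomials and consecutive interlacing}\label{sec:interlacing}

Fix $n\geq1$ and abbreviate
\[
 m=\left\lfloor\frac{n+1}2\right\rfloor,\qquad b_k=b_{n,k},\qquad b_k'=b_{n-1,k},\qquad
 \eta=\frac{b_{m-1}-b_m}2\geq0.
\]
The following estimate bounds the effect of changing the degree by half the decrement of
$(b_k)$ at the middle index.

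\begin{lemma}\label{lem:half-step}
For $0\leq k\leq m$, one has $0\leq b_k'-b_k\leq\eta$.
\end{lemma}

\begin{proof}
Since $P_n$ increases on $[2,\infty)$, for $0<s\leq1$ we have
\[
 \Pi_n(s)=s^{n/2}P_n(s^{1/2}+s^{-1/2})\geq s^{n/2}\,\Pi_n(1).
\]
By \eqref{eq:D} and the inequality $m-1<n/2$, every Taylor coefficient of $D_n$ is at most
\[
 \frac1{\Pi_n(1)}\int s^{n/2}(1-s)\dd\nu_n(s)
 \leq\frac1{\Pi_n(1)}\int s^{m-1}(1-s)\dd\nu_n(s)=\frac{2\eta}{\Pi_n(1)}.
\]
Also $D_n(0)=0$. Hence \eqref{eq:G-difference} and \eqref{eq:comparison} give
\[
 0\leq b_k'-b_k\leq\frac{2\eta}{\Pi_n(1)}\sum_{j<k}b_j'
 \leq\frac{2\eta}{\Pi_n(1)}\sum_{j<n/2}p_{n,j}.
\]
The last sum is at most $\Pi_n(1)/2$, because $\Pi_n$ is palindromic with positive
coefficients.
\end{proof}

By \eqref{eq:polypart}, $\cE_{n+1}=1/F_n+O(\zeta^{n+2})$. Thus $\cE_{n+1}$ and
$(1-u)G_n$ have the same coefficient of $u^k$ whenever $2k\leq n+1$. Let $e_k$ be the sum
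of the coefficients of $1,u,\dots,u^k$ in $\cE_{n+1}$, and define $e_k'$ likewise for
$\cE_n$. Using also the palindromic property, we obtain
\begin{equation}\label{eq:partial-sums}
 \begin{aligned}
 e_k&=b_k\quad(2k\leq n+1),&\qquad e_k+e_{n-k}&=\cE_{n+1}(1)\quad(0\leq k\leq n),\\
 e_k'&=b_k'\quad(2k\leq n),& e_k'+e_{n-1-k}'&=\cE_n(1)\quad(0\leq k\leq n-1).
 \end{aligned}
\end{equation}
In particular,
\begin{equation}\label{eq:endpoint}
 \bigl(\cE_{n+1}(1),\,\cE_n(1)\bigr)=
 \begin{cases}
 (b_{m-1}+b_m,\ 2b_{m-1}'),&n=2m-1,\\
 (2b_m,\ b_{m-1}'+b_m'),&n=2m.
 \end{cases}
\end{equation}
Both values are positive. We may therefore define
\begin{equation}\label{eq:S}
 c=\frac{\cE_{n+1}(1)}{\cE_n(1)}>0,\qquad
 S(u)=\frac{\cE_{n+1}(u)-cu\,\cE_n(u)}{1-u}=\sum_{k=0}^nS_ku^k.
\end{equation}

\begin{theorem}\label{thm:S}
One has $S_0=1$, $S_k\leq0$ for $1\leq k\leq n$, and $S(1)>0$. Consequently,
$|S(u)-1|<1$ for $|u|\leq1$.
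\end{theorem}

\begin{proof}
Write $b=b_m$, so that $b_{m-1}=b+2\eta$. Lemma~\ref{lem:half-step} and
\eqref{eq:endpoint} give
\[
 \frac{b+\eta}{b+3\eta}\leq c\leq\frac{b+\eta}{b+2\eta}\quad(n\text{ odd}),\qquad
 \frac b{b+2\eta}\leq c\leq\frac b{b+\eta}\quad(n\text{ even}).
\]
In both cases,
\begin{equation}\label{eq:c-bounds}
 \frac b{b+2\eta}\leq c\leq\frac{b+2\eta}{b+3\eta}.
\end{equation}

By \eqref{eq:S}, $S_0=1$ and $S_k=e_k-ce_{k-1}'$ for $1\leq k\leq n$. Suppose first that
$1\leq k\leq m$. Then $S_k=b_k-cb_{k-1}'$ by \eqref{eq:partial-sums}. The ratios
$b_k/b_{k-1}$ are nondecreasing, so
\[
 \frac{b_k}{b_{k-1}'}\leq\frac{b_k}{b_{k-1}}\leq\frac{b_m}{b_{m-1}}
 =\frac b{b+2\eta}\leq c.
\]
Now suppose that $m<k\leq n$, and put $j=n-k\leq m-1$. The definition of $c$ and
\eqref{eq:partial-sums} give $S_k=cb_j'-b_j$. Since $b_j\geq b_{m-1}$,
Lemma~\ref{lem:half-step} yields
\[
 \frac{b_j}{b_j'}\geq\frac{b_j}{b_j+\eta}\geq\frac{b+2\eta}{b+3\eta}\geq c.
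\]
Thus $S_k\leq0$ in both ranges.

A palindromic polynomial $p$ of degree $d$ satisfies $p'(1)=d\,p(1)/2$. Differentiating
the numerator in \eqref{eq:S} at $u=1$, we find
\[
 S(1)=c\Bigl(1+\frac n2\Bigr)\cE_n(1)-\frac{n+1}2\,\cE_{n+1}(1)=\frac12\,\cE_{n+1}(1)>0.
\]
Hence $\sum_{k\geq1}|S_k|=1-S(1)<1$.
\end{proof}

Put $\Phi(u)=u^nS(1/u)$. This is a monic polynomial of degree $n$ with all its zeros in
the open unit disk, and $S$ is its reversed polynomial.

\begin{proposition}[The para-orthogonal pair]\label{prop:para}
One has
\begin{equation}\label{eq:para}
 \cE_{n+1}=u\Phi+S,\qquad c\,\cE_n=\Phi+S.
\end{equation}
\end{proposition}

\begin{proof}
In the identity $(1-u)S=\cE_{n+1}-cu\,\cE_n$, replace $u$ by $1/u$ and multiply by
$u^{n+1}$. The result is $(u-1)\Phi=\cE_{n+1}-c\,\cE_n$. Solving these two equations for
$\cE_{n+1}$ and $c\,\cE_n$ gives \eqref{eq:para}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interlacing}]
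By Theorem~\ref{thm:S}, $\operatorname{Re}S>0$ on the unit circle. With the principal
argument, the function
\[
 \phi(\theta)=(n+1)\theta-\arg S(e^{2i\theta})
\]
is continuous on $[0,\pi]$, and $\phi(0)=0$, $\phi(\pi)=(n+1)\pi$. For $u=e^{2i\theta}$
we have $\Phi(u)=u^n\overline{S(u)}$, so \eqref{eq:para} becomes
\[
 E_{n+1}(2\cos\theta)=2|S(u)|\cos\phi(\theta),\qquad
 cE_n(2\cos\theta)=2|S(u)|\cos\bigl(\phi(\theta)-\theta\bigr).
\]
Choose $0<\theta_0<\dots<\theta_n<\pi$ with $\phi(\theta_j)=(j+\tfrac12)\pi$. The numbers
$2\cos\theta_j$ are $n+1$ distinct zeros of $E_{n+1}$ in $(-2,2)$, so there are no others.
At these points,
\[
 cE_n(2\cos\theta_j)=2(-1)^j\,|S(e^{2i\theta_j})|\sin\theta_j.
\]
These values are nonzero and alternate in sign. Each of the $n$ gaps therefore contains a
zero of $E_n$, and this accounts for all of its zeros.
\end{proof}

As an illustration, the Legendre weight has $\dd\rho(s)=\dd s/(2\sqrt s)$. For $n=2$,
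\[
 \cE_2=1-\tfrac25u+u^2,\qquad \cE_3=1-\tfrac37u-\tfrac37u^2+u^3,\qquad
 c=\tfrac57,\qquad S=1-\tfrac17u-\tfrac27u^2.
\]

\section{Orthogonal expansions and positive quadrature}\label{sec:quadrature}

Fix $n\geq1$, and write $E=E_{n+1}$ and $b_k=b_{n,k}$. Both remaining theorems use one
elementary inequality.

\begin{lemma}\label{lem:elementary}
For $k\geq2$ and $0\leq s\leq1$, one has $s^{k/2-1}(1-s)^2\leq4/k^2$.
\end{lemma}

\begin{proof}
The case $k=2$ is clear. Otherwise put $a=(k-2)/4$. The maximum of $s^a(1-s)$ is
$(1+a)^{-1}(1+1/a)^{-a}$. Since $\log(1+1/a)\geq1/(1+a)$,
\[
 (1+1/a)^a\geq e^{a/(1+a)}\geq\frac{1+2a}{1+a}.
\]
Thus $s^a(1-s)\leq1/(1+2a)=2/k$, and we square this inequality.
\end{proof}

We also need two estimates for the associated polynomials.

\begin{lemma}\label{lem:associated}
For $0\leq r<n$,
\[
 |A_r(t)|\leq A_r(2)\leq n-r\quad(-2\leq t\leq2),\qquad
 0<\frac{A_r(y)}{P_n(y)}\leq\frac{n-r}{P_n(2)}\quad(y\geq2).
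\]
\end{lemma}

\begin{proof}
The coefficients of $\cA_r$ are nonnegative by Theorem~\ref{thm:signs}, and $\cA_r(0)=1$.
Hence $|A_r|\leq A_r(2)$ on $[-2,2]$, and $A_r>0$ on $[2,\infty)$. Since
$\kappa_{r+1}\geq1$, the recurrence \eqref{eq:A-recurrence} gives
\[
 A_{r-1}(2)-A_r(2)\leq A_r(2)-A_{r+1}(2)\leq\dots\leq A_{n-1}(2)-A_n(2)=1.
\]
Thus $A_r(2)\leq n-r$. The same recurrence gives
$A_r/A_{r-1}=(y-\kappa_{r+1}A_{r+1}/A_r)^{-1}$. By downward induction on $r$, these
positive ratios decrease on $[2,\infty)$. Their product over the indices $0,\dots,r$ is
$A_r/P_n$, which is therefore largest at $y=2$.
\end{proof}

Let $I_n$ be the set of integers $r$ with $0\leq r\leq n-3$ and $n-r$ odd.

\begin{theorem}[Signs of the orthogonal expansion]\label{thm:expansion}
One has
\begin{equation}\label{eq:expansion}
 E=P_{n+1}-\kappa_{n+1}P_{n-1}+\sum_{r\in I_n}d_rP_r,\qquad
 0\leq d_r\leq\frac{4\,b_{\lfloor r/2\rfloor}}{(n-r)P_n(2)}.
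\end{equation}
\end{theorem}

\begin{proof}
By parity, the only terms other than $P_{n+1}$ are the $P_r$ with $n-r=2j+1$ and
$j\geq0$. Let $d_r$ be the coefficient of such a term. By \eqref{eq:negative-part}, it is
the coefficient of $z^{-1}$ in $Eq_r$. By \eqref{eq:polypart}, it is also the coefficient
of $z^{-1}$ in
\[
 \frac{q_r}{q_n}=\zeta^{-2j-1}\frac{F_r(\zeta^2)}{F_n(\zeta^2)}.
\]
Now $\zeta^\ell+\zeta^{-\ell}$ is a polynomial in $z$, while $\zeta=z^{-1}+O(z^{-3})$.
For a Laurent series in $\zeta$, the coefficient of $z^{-1}$ is therefore the coefficient
of $\zeta$ minus that of $\zeta^{-1}$. Writing $F_r/F_n=\sum_\ell X_\ell u^\ell$, we
obtain $d_r=X_{j+1}-X_j$.

For $j=0$, \eqref{eq:kappa} gives $d_{n-1}=-\kappa_{n+1}$. For $j\geq1$,
Proposition~\ref{prop:quotient} gives
\[
 d_r=\int s^{j-1}(1-s)^2\varphi_r(s)\dd\nu_n(s).
\]
For $s>0$ and $y=s^{1/2}+s^{-1/2}$, one has $\varphi_r(s)=s^{(r+1)/2}A_r(y)/P_n(y)$. Put
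$k=n-r$. Then $j-1+(r+1)/2=r/2+k/2-1$, and Lemmas~\ref{lem:associated}
and~\ref{lem:elementary} yield
\[
 0\leq d_r\leq\frac k{P_n(2)}\int s^{r/2}\,s^{k/2-1}(1-s)^2\dd\nu_n(s)
 \leq\frac4{kP_n(2)}\int s^{\lfloor r/2\rfloor}\dd\nu_n(s).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:R}
The polynomial $R=P_n\widehat E-\widehat P_nE$ is strictly positive on $[-2,2]$.
\end{proposition}

\begin{proof}
Insert \eqref{eq:expansion}, and use the definition of $A_r$ together with
$P_n\widehat P_{n+1}-\widehat P_nP_{n+1}=h_n$. This gives
\[
 R=h_n+\kappa_{n+1}h_{n-1}-\sum_{r\in I_n}d_rh_rA_r.
\]
All $\kappa_j$ are at least one. Hence the first two terms add up to at least $2h_{n-1}$,
and $h_r\leq h_{n-1}$ for $r\in I_n$. On $[-2,2]$, Theorem~\ref{thm:expansion},
Lemma~\ref{lem:associated} and \eqref{eq:comparison} show that
\[
 \sum_{r\in I_n}d_rh_r|A_r|\leq\frac{4h_{n-1}}{\Pi_n(1)}
 \sum_{r\in I_n}p_{n,\lfloor r/2\rfloor}.
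\]
The indices $\lfloor r/2\rfloor$ are distinct and smaller than $\lfloor n/2\rfloor$. Since
$\Pi_n$ is palindromic with strictly positive coefficients, the sum on the right is
strictly less than $\Pi_n(1)/2$. The left side is thus strictly less than $2h_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadrature}]
Let $t_1>\dots>t_n$ be the zeros of $P_n$. The Gauss weights
$\widehat P_n(t_j)/P_n'(t_j)$ are positive, and $-\widehat P_n(t_j)E(t_j)=R(t_j)>0$.
Hence $E(t_j)$ has the sign $(-1)^j$. By \eqref{eq:endpoint}, $E(2)>0$, and by parity
$E(-2)$ has the sign $(-1)^{n+1}$. The zeros of $E$ and $P_n$ therefore strictly
interlace, and
\begin{equation}\label{eq:sign-product}
 P_n(\xi)E'(\xi)>0\qquad\text{whenever }E(\xi)=0.
\end{equation}
The interpolatory weight at such a point is
\[
 \int\frac{E(t)}{(t-\xi)E'(\xi)}\dd\mu(t)=\frac{\widehat E(\xi)}{E'(\xi)}
 =\frac{R(\xi)}{P_n(\xi)E'(\xi)}>0.\qedhere
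\]
\end{proof}

For the Kronrod weights at the Gauss nodes we estimate the tail of the Chebyshev series,
as in the ultraspherical arguments of \cite{Szego,Monegato78}.

\begin{proof}[Proof of Theorem~\ref{thm:kronrod}]
Interlacing was established in the preceding proof. The weight at a zero $t$ of $P_nE$ is
$\widehat{P_nE}(t)/(P_nE)'(t)$. Its numerator is the polynomial part of
$P_nEq_0=E\widehat P_n+h_nEq_n$, which is $E\widehat P_n+h_n$. At a zero $\xi$ of $E$ the
weight is therefore $h_n/(P_n(\xi)E'(\xi))$. This is positive by \eqref{eq:sign-product}.

Now let $t=2\cos\theta$ be a zero of $P_n$. Put $N=n+1$, $u=e^{2i\theta}$ and
$q=e^{iN\theta}F_n(u)$. By \eqref{eq:casorati} with $r=0$, we have
$q=-\widehat P_n(t)/h_n$, so $q$ is real and nonzero. The weight at $t$ is
\[
 \frac{\widehat P_n(t)}{P_n'(t)}\left(1-\frac1{qE(t)}\right).
\]
It suffices to prove that $qE(t)>1$.

By \eqref{eq:reciprocal}, $1/F_n(u)=1-\sum_{k\geq1}\gamma_ku^k$, where
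$\gamma_k=\int s^{k-1}(1-s)\dd\nu_n(s)$ and $\sum\gamma_k\leq1$. The coefficients of the
palindromic polynomial $\cE_N$ agree with those of this series for $2k\leq N$. Hence
\[
 E(t)=2\operatorname{Re}\frac1q+T=\frac2q+T,\qquad
 T=2\sideset{}{'}\sum_{k\geq N/2}\gamma_k\cos\bigl((2k-N)\theta\bigr),
\]
where the prime halves the term $k=N/2$ when $N$ is even. Summing under the integral gives
\[
 T=\int\frac{s^{N/2-1}(1-s)^2}{|1-su|^2}\,\chi(s)\dd\nu_n(s),\qquad
 \chi(s)=\begin{cases}1+s,&N\text{ even},\\ 2\sqrt s\cos\theta,&N\text{ odd}.\end{cases}
\]
In both cases $|\chi(s)|\leq1+s$. On the other hand, \eqref{eq:G} gives
\[
 \frac1{|q|}\geq\operatorname{Re}\frac1{F_n(u)}
 =2\sin^2\theta\int\frac{1+s}{|1-su|^2}\dd\nu_n(s).
\]
Lemma~\ref{lem:elementary} therefore yields $|qT|\leq2/(N\sin\theta)^2$.

Finally, $P_n(2\cos\vartheta)=\sum_kp_{n,k}\cos((n-2k)\vartheta)$ is positive for
$0\leq\vartheta<\pi/(2n)$. By symmetry, $\sin\theta\geq\sin(\pi/(2n))$. This lower bound
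equals one for $n=1$ and is at least $\sqrt2/n$ for $n\geq2$. Thus $N\sin\theta>\sqrt2$,
so $|qT|<1$ and $qE(t)=2+qT>1$.
\end{proof}

\begin{remark}
Some restriction on the weight is necessary. For ultraspherical weights with $\lambda>3$,
the polynomial $E_{n+1}$ has nonreal zeros when $n$ is large \cite{PeherstorferPetras}.
The excluded measures $\omega$ in \eqref{eq:class} give the Chebyshev weight of the first
kind, for which $E_{n+1}$ vanishes at both endpoints when $n\geq2$. For $1<\lambda\leq2$
the kernel in \eqref{eq:kernel} is no longer positive. Our argument does not decide
Monegato's two properties in that part of Szeg\H{o}'s range, nor for weights that are not
even.
\end{remark}

\end{document}
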